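\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Stochastic transport with form-bounded drift]{Stochastic transport equation with form-bounded drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence, uniqueness and Sobolev regularity theorems of Kinzebulatov, Sem\"enov and Song for the stochastic transport equation with form-bounded drift. The gradient bound comes from one scalar energy identity on $\R^d\times S^{d-1}$. One comparison inequality gives both the convergence of approximations and uniqueness. The proof also admits larger relative bounds and non-integer moments.
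\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq3$ and $\sigma\neq0$. We are given a probability space $(\Omega,\mathcal F,\mathbb P)$, a filtration $\mathcal F_t$ satisfying the usual conditions, and a $d$-dimensional $\mathcal F_t$-Brownian motion $B_t$. This note concerns the stochastic transport equation (STE), written in Stratonovich form,
\begin{equation}\label{ste}
du+b\cdot\nabla u\,dt+\sigma\nabla u\circ dB_t=0,\qquad u|_{t=0}=f,
\end{equation}
with a drift from the following class.

\begin{definition}
Let $\delta>0$. A field $b\in L^2_{\loc}(\R^d,\R^d)$ is \emph{form-bounded}, $b\in\mathbf F_\delta$, if for some $c_\delta\geq0$
\begin{equation}\label{fb}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2\qquad\text{for all }\varphi\in W^{1,2}.
\end{equation}
\end{definition}

Fields in $L^d+L^\infty$ satisfy \eqref{fb} with every $\delta>0$. Fields in weak $L^d$, such as $c|x|^{-2}x$, satisfy it with $\delta$ depending on their size. More examples are listed in \cite[Sect.\,1]{KSS}.

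Without noise, an irregular drift can turn smooth data into a discontinuous solution. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} showed that, with noise, Sobolev regularity persists for drifts in the critical Ladyzhenskaya--Prodi--Serrin class. Kinzebulatov, Sem\"enov and Song \cite{KSS} proved existence, regularity and uniqueness for $b\in\mathbf F_\delta$; see also the survey \cite[Sect.\,12]{Ki}. Their central estimate is
\begin{equation}\label{key}
\sup_{t\in[0,T]}\bigl\|\E|\nabla u|^{2q}\bigr\|_2\leq C\|\nabla f\|_{4q}^{2q},
\end{equation}
for integers $q\geq1$ such that $(1+4qd)\sqrt\delta<\sigma^2/2$.

We prove all three theorems of \cite{KSS} by a shorter route. In particular, we obtain \eqref{key} for every real $q\geq1$ such that
$$
(d+4q-2)\sqrt\delta<\sigma^2/2 .
$$
The following remarks describe the simplifications and the earlier ideas on which they rest.

\smallskip

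1.~In \cite{BFGM,KSS}, and in the recent work of Luo and Zhao \cite{LZ} on variable diffusion coefficients, gradient bounds come from a parabolic system for the mixed moments of $\partial_1u,\dots,\partial_du$. We use instead the single function $V(t,x,\eta)=\E|\eta\cdot\nabla u(t,x)|^{2q}$. An energy estimate for a scalar Kolmogorov equation in $(x,\eta)$ is an idea of Krylov \cite[Sect.\,6]{Kr1}, \cite[Sect.\,6]{Kr2}. He applies it to It\^o equations with variable diffusion and $L^d$ or Morrey drift, takes functions polynomial in $\eta$, and integrates over $\eta\in\R^d$ against a weight, under a smallness condition that is not explicit. We use homogeneity to restrict $\eta$ to the unit sphere, as Khas'minskii \cite{Kh} did for Lyapunov exponents. The drift terms then combine exactly into one term, see \eqref{identity}, and the constant $d+4q-2$ is the norm of the matrix appearing in it.

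\smallskip

2.~The uniqueness proof in \cite{KSS} passes to a random transport equation, introduces a backward stochastic continuity equation, and needs a separate weighted estimate for the latter. None of this is needed here. For weak solutions $u_1,u_2$, the function $\E(u_1-u_2)^2$ already lies in the energy space of the parabolic equation that it solves. So the computation made in \cite[Lemma 2]{KSS} for smooth approximations extends to weak solutions, and gives convergence and uniqueness together. Deriving uniqueness from a parabolic equation for such an expectation goes back to Attanasio and Flandoli \cite{AF} and, for weakly differentiable solutions with subcritical drift, to Fedrizzi and Flandoli \cite{FF}.

\smallskip

3.~We bound $\nabla\int_0^tu\,ds$ with the test function of \cite{KSS}, but first reduce to $f\geq0$. This lets us discard two terms and makes the bound pathwise.

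\subsection*{Notations}
Function spaces are over $\R^d$ unless stated otherwise, and $\nabla$, $\Delta$, ${\rm div}$ act on $x$. We write $\langle g\rangle=\int g\,dx$, $\langle g,h\rangle=\langle g\cdot h\rangle$, $J_T=[0,T]$, $p'=p/(p-1)$, and
$$
\nu:=\frac{\sigma^2}{2},\qquad \gamma_q:=d+4q-2,\qquad \mu_0:=\frac{(d+2)c_\delta}{4\sqrt\delta}.
$$
Fix any $\kappa>0$ and $\theta>d/2$, and let $\rho(x)=(1+\kappa|x|^2)^{-\theta}$. Then $\rho\in L^1\cap L^\infty$ and $|\nabla\rho|\leq a\rho$ with $a=\theta\sqrt\kappa$. The spaces $L^2_\rho$, $W^{1,2}_\rho$ are taken with respect to $\rho\,dx$, and $\|\cdot\|_{2,\rho}$ is the norm of $L^2_\rho$. Constants may depend on $d,\sigma,\rho$ without mention. Finally, $\zeta_\varepsilon$ is a standard even mollifier.

\section{Main results}

As in \cite{KSS}, we add a damping term with $\mu\geq0$. In It\^o form the problem becomes
\begin{equation}\label{CP}\tag{CP}
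du+(\mu u+b\cdot\nabla u-\nu\Delta u)\,dt+\sigma\nabla u\,dB_t=0,\qquad u|_{t=0}=f.
\end{equation}
Its solutions are those of \eqref{ste} multiplied by $e^{-\mu t}$. We need two preliminary observations.

\smallskip

1.~If $b$ and $f$ are smooth and compactly supported, then \eqref{CP} has a unique strong solution. It equals $u(t)=e^{-\mu t}f\circ\Psi_t^{-1}$, where $\Psi_t$ is the flow of $dX_t=b(X_t)dt+\sigma dB_t$ \cite[Sect.\,6.1]{Ku}. Thus $|u|\leq\|f\|_\infty$, and $u\geq0$ if $f\geq0$. Since the noise is additive, each spatial derivative of $u$ is bounded on $J_T\times\R^d$ by a deterministic constant, and $u(t)$ vanishes for $|x|>R+|\sigma B_t|$ with a deterministic $R$. Hence the expectations in Section~\ref{apr} decay rapidly in $x$, and all differentiations and integrations by parts there are legitimate.

\smallskip

2.~Call $b_m\in C_c^\infty(\R^d,\R^d)$ an \emph{admissible approximation} of $b\in\mathbf F_\delta$ if $b_m\to b$ in $L^2_{\loc}$ and $b_m\in\mathbf F_\delta$ with a constant $c_\delta$ independent of $m$. A standard example is $b_m=\chi_m\,(\zeta_{1/m}*b)$, with smooth cutoffs $0\leq\chi_m\leq1$ equal to $1$ on $\{|x|\leq m\}$. Indeed, $|b_m|^2\leq\zeta_{1/m}*|b|^2$, so averaging \eqref{fb} over translates of $\varphi$ gives \eqref{fb} for $b_m$, with the same $\delta$ and $c_\delta$.

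\begin{theorem}\label{t1}
Let $b\in\mathbf F_\delta$, $\gamma_1\sqrt\delta<\nu$, $\mu\geq\mu_0$, $T>0$ and $p\geq2$. For each $f\in L^{2p}$ there is a progressively measurable $u\in C(J_T,L^2(\Omega,L^2_\rho))$ with the following properties.

{\rm(\textit i)} Put $v=\E u^2$, $U(t)=\int_0^tu\,ds$ and $M(t)=\int_0^tu\,dB_s$. Then
\begin{equation}\label{E1}
\sup_{t\in J_T}\|v(t)\|_p\leq\|f\|_{2p}^2,\qquad
\int_0^T\|\nabla v^{p/2}\|_2^2\,dt\leq\frac{\|f\|_{2p}^{2p}}{2(\nu-\sqrt\delta)},
\end{equation}
\begin{equation}\label{E2}
\E\sup_{t\in J_T}\|\nabla U(t)\|_{2,\rho}^2\leq C(\delta,c_\delta,p,T)\|f\|_{2p}^2 .
\end{equation}
In particular, $b\cdot\nabla U(t)\in L^1_{\loc}$ a.s. For each $\varphi\in C_c^\infty$, the process $\langle u(t),\varphi\rangle$ has a continuous modification, for which a.s., for all $t\in J_T$,
\begin{equation}\label{weak1}
\bigl\langle u(t)-f+\mu U(t)+b\cdot\nabla U(t),\varphi\bigr\rangle+\bigl\langle\nu\nabla U(t)-\sigma M(t),\nabla\varphi\bigr\rangle=0 .
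\end{equation}

{\rm(\textit{ii})} If $f\in C_c^\infty$ and $\{b_m\}$ is any admissible approximation of $b$, then the strong solutions $u_m$ with drifts $b_m$ converge to $u$ in $L^2(\Omega,L^2_\rho)$, uniformly on $J_T$.
\end{theorem}

The main result is the regularity of this solution.

\begin{theorem}\label{t2}
Let $b$, $\mu$ and $u$ be as in Theorem~\ref{t1}. If $f\in W^{1,4}$, then:

{\rm(a)} $\E u^2$ and $\E|\nabla u|^2$ belong to $L^\infty(J_T,L^2)$, and hence $u\in L^\infty(J_T,L^2(\Omega,W^{1,2}_\rho))$.

{\rm(b)} For each $\varphi\in C_c^\infty$, the process $\langle u(t),\varphi\rangle$ is progressively measurable and has a continuous semimartingale modification, for which a.s., for all $t\in J_T$,
\begin{equation}\label{weak2}
\langle u(t)-f,\varphi\rangle+\int_0^t\bigl(\langle\mu u+b\cdot\nabla u,\varphi\rangle-\nu\langle u,\Delta\varphi\rangle\bigr)ds=\sigma\int_0^t\langle u,\nabla\varphi\rangle\,dB_s .
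\end{equation}

If $q\geq1$ is real, $\gamma_q\sqrt\delta<\nu$ and $f\in W^{1,4q}$, then
\begin{equation}\label{E3}
\sup_{0\leq\alpha\leq1}\bigl\|\E|\nabla u|^{2q}\bigr\|_{L^{\frac2{1-\alpha}}\bigl(J_T,\,L^{\frac{2d}{d-2+2\alpha}}\bigr)}\leq C(\delta,q)\|\nabla f\|_{4q}^{2q},
\end{equation}
\begin{equation}\label{E4}
\sup_{t\in J_T}\E\langle\rho|\nabla u(t)|^{2q}\rangle\leq C(\delta,q)\|\nabla f\|_{4q}^{2q}.
\end{equation}
If in addition $2q>d$, then for every $t\in J_T$, a.s., $u(t,\cdot)$ agrees a.e.\ with a function that is locally H\"older continuous with exponent $1-\frac d{2q}$.
\end{theorem}

Following \cite{KSS}, we call a measurable random field satisfying (a) and (b) a \emph{weak solution} of \eqref{CP}.

\begin{theorem}\label{t3}
If $b\in\mathbf F_\delta$, $\sqrt\delta<\nu$ and $\mu\geq0$, then \eqref{CP} has at most one weak solution. Thus, under the hypotheses of Theorem~\ref{t2}, it has exactly one for each $f\in W^{1,4}$.
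\end{theorem}

\begin{remark}
Since $\gamma_q<1+4qd$, these statements contain Theorems 1--3 of \cite{KSS}. They do not require $\kappa$ to be small, and one threshold $\mu_0$ serves for all $p$ and $q$. We have corrected two misprints in the arXiv text: the power of $\|f\|_{2p}$ in the second bound of \eqref{E1}, which is forced by homogeneity, and the sign of the Laplacian in \eqref{weak2}. We have also made explicit two points that are implicit there: \eqref{weak1} refers to the continuous modification, and the H\"older continuity that follows from the weighted bound \eqref{E4} is local.
\end{remark}

\section{A priori estimates}\label{apr}

Let $b\in\mathbf F_\delta$ with $\sqrt\delta<\nu$. We use \eqref{fb} in two forms. First, the inequality $st\leq\frac{s^2}{2\sqrt\delta}+\frac{\sqrt\delta\,t^2}{2}$ gives
\begin{equation}\label{Q}
\|bw\|_2\|\nabla w\|_2\leq\sqrt\delta\,\|\nabla w\|_2^2+\frac{c_\delta}{2\sqrt\delta}\|w\|_2^2,\qquad w\in W^{1,2}.
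\end{equation}
Second, there is $K=K(\delta,c_\delta)\geq0$ such that
\begin{equation}\label{G}
\nu\langle\nabla w,\nabla(\rho w)\rangle+\langle b\cdot\nabla w,\rho w\rangle\geq\frac{\nu-\sqrt\delta}{2}\|\nabla w\|_{2,\rho}^2-K\|w\|_{2,\rho}^2,\qquad w\in W^{1,2}_\rho.
\end{equation}
Indeed, \eqref{fb} with $\varphi=\sqrt\rho\,w$ yields $\|bw\|_{2,\rho}\leq\sqrt\delta\|\nabla w\|_{2,\rho}+C\|w\|_{2,\rho}$. So the left side of \eqref{G} is at least $(\nu-\sqrt\delta)\|\nabla w\|_{2,\rho}^2-(C+\nu a)\|\nabla w\|_{2,\rho}\|w\|_{2,\rho}$, and Young's inequality applies.

For the rest of this section $b$ and $f$ are smooth and compactly supported, $\mu\geq\mu_0$, and $u$ is the strong solution. The constants depend on $b$ only through $\delta$ and $c_\delta$.

\begin{proposition}\label{p1}
Estimates \eqref{E1} and \eqref{E2} hold for every $p\geq2$.
\end{proposition}

\begin{proposition}\label{p2}
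Estimate \eqref{E3} holds for every $q\geq1$ with $\gamma_q\sqrt\delta<\nu$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p1}]
By It\^o's formula, $\partial_tv+2\mu v=\nu\Delta v-b\cdot\nabla v$. Multiply by $\frac p2v^{p-1}$, integrate, and put $w=v^{p/2}$:
$$
\frac12\frac d{dt}\|w\|_2^2+p\mu\|w\|_2^2+\frac{2\nu}{p'}\|\nabla w\|_2^2=-\langle bw,\nabla w\rangle .
$$
Since $p'\leq2$ and $p\mu\geq c_\delta/(2\sqrt\delta)$, \eqref{Q} gives $\frac d{dt}\|w\|_2^2+2(\nu-\sqrt\delta)\|\nabla w\|_2^2\leq0$. This proves \eqref{E1}. By H\"older's inequality,
\begin{equation}\label{L2}
\sup_{t\in J_T}\E\|u(t)\|_{2,\rho}^2\leq\|\rho\|_{p'}\|f\|_{2p}^2 .
\end{equation}

For \eqref{E2} we may assume $f\geq0$. Indeed, write $f=f_1-(f_1-f)$, where $f_1\in C_c^\infty$ satisfies $f_1\geq|f|$ and $\|f_1\|_{2p}\leq2\|f\|_{2p}$, and use linearity. Now $u\geq0$ and $U\geq0$, and \eqref{CP} reads
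$$
u(t)+\mu U(t)-\nu\Delta U(t)+b\cdot\nabla U(t)=f-\sigma\,{\rm div}\,M(t).
$$
Pair this with $\rho U(t)$ and drop the first two terms, which are nonnegative. By \eqref{G} and Young's inequality, a.s.\ for all $t$,
$$
\|\nabla U(t)\|_{2,\rho}^2\leq C\bigl(\|f\|_{2,\rho}^2+\|U(t)\|_{2,\rho}^2+\|M(t)\|_{2,\rho}^2\bigr).
$$
The Cauchy--Schwarz and Doob inequalities give
$$
\E\sup_{t\in J_T}\bigl(\|U(t)\|_{2,\rho}^2+\|M(t)\|_{2,\rho}^2\bigr)\leq(T+4d)\int_0^T\E\|u\|_{2,\rho}^2\,dt,
$$
so \eqref{E2} follows from \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
For $\eta\in\R^d$ put $z=\eta\cdot\nabla u$, and let $A=A(x)$ be the Jacobian matrix of $b$. Since $\nabla u=\nabla_\eta z$, differentiating \eqref{CP} in the direction $\eta$ gives
$$
dz+(\mu z+b\cdot\nabla z+A\eta\cdot\nabla_\eta z-\nu\Delta z)\,dt+\sigma\nabla z\,dB_t=0 .
$$
By It\^o's formula, $V:=\E|z|^{2q}$ solves the scalar equation
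\begin{equation}\label{V}
\partial_tV+2q\mu V-\nu\Delta V=-b\cdot\nabla V-A\eta\cdot\nabla_\eta V .
\end{equation}

Let $S$ be the unit sphere, with normalized measure $d\eta$, and put $N=d+4q$. The function ${\rm div}_\eta(V^2A\eta)$ is homogeneous of degree $4q$ in $\eta$. Its integral over the unit ball is therefore $1/N$ times its surface integral over $S$. So the divergence theorem gives $\int_S{\rm div}_\eta(V^2A\eta)\,d\eta=N\int_SV^2\,\eta\cdot A\eta\,d\eta$, that is,
$$
\int_SA\eta\cdot\nabla_\eta V^2\,d\eta=\int_S(N\eta\cdot A\eta-{\rm tr}\,A)V^2\,d\eta=\int_SV^2\,{\rm div}\bigl(N(\eta\cdot b)\eta-b\bigr)\,d\eta .
$$
Multiply \eqref{V} by $V$, integrate over $\R^d\times S$, use this formula, and integrate by parts in $x$. With $\|\cdot\|$ denoting the norm of $L^2(\R^d\times S)$, we get
\begin{equation}\label{identity}
\frac12\frac d{dt}\|V\|^2+2q\mu\|V\|^2+\nu\|\nabla V\|^2=\int_S\bigl\langle(N\eta\otimes\eta-2I)\,bV,\nabla V\bigr\rangle\,d\eta .
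\end{equation}
The symmetric matrix $N\eta\otimes\eta-2I$ has eigenvalues $N-2$ and $-2$, so its norm is $N-2=\gamma_q$. By \eqref{Q}, applied for each $\eta$, the right side of \eqref{identity} is at most $\gamma_q\sqrt\delta\|\nabla V\|^2+\frac{\gamma_qc_\delta}{2\sqrt\delta}\|V\|^2$. The last term is absorbed by $2q\mu\|V\|^2$, because $\gamma_q\leq(d+2)q$. Hence
$$
\|V(t)\|^2+2(\nu-\gamma_q\sqrt\delta)\int_0^t\|\nabla V\|^2ds\leq\|V(0)\|^2\leq\|\nabla f\|_{4q}^{4q}.
$$

By rotation invariance, $w:=\E|\nabla u|^{2q}$ equals $c\int_SV\,d\eta$ with $c=c(d,q)$. Thus $\|w\|_2\leq c\|V\|$ and $\|\nabla w\|_2\leq c\|\nabla V\|$. This gives \eqref{E3} for $\alpha=1$ and, by Sobolev's inequality, for $\alpha=0$. H\"older's inequality gives the intermediate cases.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The first lemma is also used for uniqueness.

\begin{lemma}\label{comp}
Let $b_1,b_2\in\mathbf F_\delta$ with a common $c_\delta$, and let $\sqrt\delta<\nu$, $\mu\geq0$. Let $u_1,u_2$ be weak solutions with these drifts and the same initial function. Put $h=\E(u_1-u_2)^2$ and $k=\E|\nabla u_2|^2$. Then for a.e.\ $t\in J_T$
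$$
\|h(t)\|_{2,\rho}^2\leq4e^{2KT}\int_0^T\bigl\langle\rho\,|b_1-b_2|\,h^{3/2}k^{1/2}\bigr\rangle\,ds .
$$
\end{lemma}

\begin{proof}
Let $g=u_1-u_2$ and $F=b_1\cdot\nabla g+(b_1-b_2)\cdot\nabla u_2$, and write $g^\varepsilon=\zeta_\varepsilon*g$, $F^\varepsilon=\zeta_\varepsilon*F$. By \eqref{weak2} with $\varphi=\zeta_\varepsilon(x-\cdot)$, for each $x$,
$$
dg^\varepsilon=(\nu\Delta g^\varepsilon-\mu g^\varepsilon-F^\varepsilon)\,dt-\sigma\nabla g^\varepsilon\,dB_t,\qquad g^\varepsilon(0)=0,
$$
with coefficients in $L^2(J_T\times\Omega)$. It\^o's formula gives
$$
\E(g^\varepsilon(t))^2=\int_0^t\Bigl((\nu\Delta-2\mu)\E(g^\varepsilon)^2-2\E[g^\varepsilon F^\varepsilon]\Bigr)ds .
$$
Pair this with $\varphi\in C_c^\infty$ and let $\varepsilon\downarrow0$. We have $\langle g^\varepsilon F^\varepsilon,\varphi\rangle=\langle F,\psi_\varepsilon\rangle$, where $\psi_\varepsilon=\zeta_\varepsilon*(\varphi g^\varepsilon)$. The $\psi_\varepsilon$ are supported in a fixed ball and, by (a), tend to $\varphi g$ in $L^2(J_T\times\Omega,W^{1,2})$. So \eqref{fb} shows that $b_i\psi_\varepsilon\to b_i\varphi g$ in $L^2(J_T\times\Omega\times\R^d)$. Since $\nabla h=2\E[g\nabla g]$, in the limit
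\begin{equation}\label{h}
\partial_th+2\mu h-\nu\Delta h+b_1\cdot\nabla h=-2(b_1-b_2)\cdot\E[g\nabla u_2],\qquad h(0)=0,
\end{equation}
in the weak, time-integrated sense.

By (a) and the Cauchy--Schwarz inequality, $h$, $\nabla h$ and $\E[g\nabla u_2]$ lie in $L^\infty(J_T,L^2)$, and $|\E[g\nabla u_2]|\leq h^{1/2}k^{1/2}$. By \eqref{fb} and duality, multiplication by $b_i$ is bounded from $L^2$ to $W^{-1,2}$. Hence $\partial_th\in L^2(J_T,W^{-1,2})$.

Recall that if $w\in L^2(J_T,W^{1,2})$ and $\partial_tw\in L^2(J_T,W^{-1,2})$, then $w$ has a representative in $C(J_T,L^2)$ and $\frac d{dt}\|w\|_2^2=2\langle\partial_tw,w\rangle$ \cite[Ch.\,III, Lemma 1.2]{T}. Taking $w=\sqrt\rho\,h$, we may therefore test \eqref{h} with $\rho h$. By \eqref{G},
$$
\frac12\frac d{dt}\|h\|_{2,\rho}^2\leq K\|h\|_{2,\rho}^2+2\bigl\langle\rho\,|b_1-b_2|\,h^{3/2}k^{1/2}\bigr\rangle ,
$$
and Gronwall's lemma completes the proof.
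\end{proof}

Let $\mathcal X=C(J_T,L^2(\Omega,L^2_\rho))$.

\begin{lemma}\label{conv}
Let $\gamma_1\sqrt\delta<\nu$, $f\in C_c^\infty$, and let $\{b_m\}$ be an admissible approximation of $b$. Then the strong solutions $u_m$ converge in $\mathcal X$, to a limit that does not depend on $\{b_m\}$.
\end{lemma}

\begin{proof}
Changing $\mu$ multiplies every $u_m$ by the same exponential, so we may take $\mu$ large enough for Proposition~\ref{p2} to apply to all $b_m$.

Testing \eqref{fb} with translates of one cutoff shows that $\int_Q|b_m|^2dx$ is bounded uniformly in $m$ and in the unit lattice cube $Q$. Since $\sum_Q\sup_Q\rho<\infty$ and $b_m\to b$ in each $L^2(Q)$, dominated convergence gives $\|b_n-b_m\|_{2,\rho}\to0$.

Apply Lemma~\ref{comp} to $u_n$ and $u_m$. Here $h$ is continuous in $t$ and $h\leq4\|f\|_\infty^2$. Also $\langle\rho k\rangle\leq\|\rho\|_2\|k\|_2\leq C\|\nabla f\|_4^2$ by Proposition~\ref{p2} with $q=1$. Therefore
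$$
\|u_n-u_m\|_{\mathcal X}^4=\sup_t\langle\rho h\rangle^2\leq\langle\rho\rangle\sup_t\|h\|_{2,\rho}^2\leq C\|f\|_\infty^3\|\nabla f\|_4\|b_n-b_m\|_{2,\rho}\to0 .
$$
Interlacing two admissible approximations shows that their limits agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix an admissible approximation with the same $c_\delta$ as $b$. Choose $f_m\in C_c^\infty$ with $f_m\to f$ in $L^{2p}$, and let $u_m$ be the strong solution with data $(b_m,f_m)$. The linear solution operators from $(C_c^\infty,\|\cdot\|_{2p})$ to $\mathcal X$ are uniformly bounded by \eqref{L2}, and they converge pointwise by Lemma~\ref{conv}. Hence $u_m$ converges in $\mathcal X$ to a limit $u$ that does not depend on the choice of $\{f_m\}$, and (\textit{ii}) holds. The limit does not depend on $p$ either, since a function in two Lebesgue spaces can be approximated in both at once.

Pass to a subsequence with $\sum_m\|u_m-u\|_{\mathcal X}<\infty$. Taking $u$ to be the pointwise limit where it exists, and $0$ elsewhere, makes $u$ progressively measurable. Define $v_m,U_m,M_m$ from $u_m$ as in the theorem. They satisfy \eqref{E1} and \eqref{E2}, with $f_m$ in place of $f$, by Proposition~\ref{p1}.

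Fatou's lemma gives the first bound in \eqref{E1}. We have $v_m\to v$ in $L^1_{\loc}(J_T\times\R^d)$, and $v_m^{p/2}$ is bounded in $L^2(J_T,W^{1,2})$. So $v_m^{p/2}\to v^{p/2}$ weakly in that space, which gives the second bound. Next, $U_m\to U$ a.s.\ in $C(J_T,L^2_\rho)$, and the functional $\sup_t\|\nabla\,\cdot\,\|_{2,\rho}$ is lower semicontinuous on this space. So Fatou's lemma gives \eqref{E2}. In particular, the paths of $U$ are a.s.\ bounded, hence weakly continuous, in $W^{1,2}_\rho$.

Fix $t$ and $\varphi$. In $L^2(\Omega,L^2_\rho)$, the sequences $u_m(t)$, $U_m(t)$, $M_m(t)$ converge strongly and $\nabla U_m(t)$ converges weakly. Also $\varphi b_m\to\varphi b$ in $L^2$. We may thus pass to the weak limit in $L^2(\Omega)$ in \eqref{weak1} for $u_m$, and find that $u$ satisfies \eqref{weak1} a.s. Every term of \eqref{weak1} other than $\langle u(t),\varphi\rangle$ has continuous paths, so the identity itself supplies the continuous modification.
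\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $f\in W^{1,4q}$. In the preceding construction take $p=2q$ and $f_m\to f$ in $W^{1,4q}$. For $2\leq r<\infty$, the quantity $\|\E|\xi|^{2q}\|_r^{1/(2q)}$ is the norm of $\xi$ in the reflexive space $L^{2qr}(\R^d,L^{2q}(\Omega,\R^d))$. Since $u_m(t)\to u(t)$ in $L^2(\Omega,L^2_\rho)$, any weak limit point of $\nabla u_m(t)$ in that space is the distributional gradient of $u(t)$. Hence, for every $t$,
$$
\bigl\|\E|\nabla u(t)|^{2q}\bigr\|_r\leq\liminf_m\bigl\|\E|\nabla u_m(t)|^{2q}\bigr\|_r .
$$
Proposition~\ref{p2} and Fatou's lemma in $t$ give \eqref{E3}. The case $r=2$ and the Cauchy--Schwarz inequality give \eqref{E4}. So for every $t$, a.s., $u(t)\in W^{1,2q}_{\loc}$, and for $2q>d$ Morrey's embedding gives the H\"older continuity.

Now let $q=1$. Assertion (a) follows from \eqref{E1} with $p=2$ and \eqref{E3} with $\alpha=1$. By (a), $\nabla U(t)=\int_0^t\nabla u\,ds$, so \eqref{weak1} becomes \eqref{weak2} by Fubini's theorem. This identity exhibits the continuous modification as a semimartingale, which proves (b). \qed

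\section{Proof of Theorem \ref{t3} (weak uniqueness)}

Apply Lemma~\ref{comp} with $b_1=b_2=b$. It gives $\E(u_1-u_2)^2=0$, so $u_1=u_2$ a.e.\ on $J_T\times\R^d\times\Omega$. The continuous modifications of $\langle u_1(t),\varphi\rangle$ and $\langle u_2(t),\varphi\rangle$ are then indistinguishable. Existence is contained in Theorem~\ref{t2}. \qed

\end{document}
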